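# Distal models for group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindenstrauss proved that every ergodic measure-distal transformation is isomorphic to a minimal topologically distal system. We show that the corresponding statement for group actions is false, even for free actions of free groups and of amenable groups. We prove it for all countable abelian groups and all groups of polynomial growth. Among finitely generated abelian-by-cyclic groups, and among fundamental groups of closed 3-manifolds, it characterizes polynomial growth. For $\mathbb Z[1/6]\rtimes\mathbb Z^2$ it is equivalent to the distal case of Furstenberg's $\times2,\times3$ conjecture.

## 1. Introduction

All acting groups are countable and discrete. A *system* is a measure-preserving action on a standard probability space. A *flow* is an action by homeomorphisms of a compact Hausdorff space. A flow is *distal* if the orbit closure of every pair of distinct points misses the diagonal. An ergodic system is *distal* if it is built from a point by compact extensions and inverse limits.

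Call a system *realizable* if it is isomorphic to a metrizable distal flow with an invariant probability measure. For an ergodic system, this flow can then be taken minimal. Ergodic realizable systems are distal, by the work of Parry [Pa] and Zimmer [Zi]. The converse is the distal model problem. Say that $\Gamma$ has the **distal model property** if every ergodic distal $\Gamma$-system is realizable.

**Previous results.** Lindenstrauss [Li] proved that $\mathbb Z$ has this property. He showed that cocycles into connected compact groups are cohomologous to continuous ones. Edeko and Kreidler [EK] made the model canonical and removed separability, again for $\mathbb Z$. Zimmer's theory applies to general groups, but the converse has been available for $\mathbb Z$-actions; see the discussion in [MRR, §2.5]. I know of no earlier counterexample, and of no earlier proof for $\mathbb Z^2$.

**New results.**

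**Theorem A.** *Every countable virtually abelian group, and every finitely generated virtually nilpotent group, has the distal model property.*

**Theorem B.** *Let $X$ be an ergodic distal system of an amenable group. Suppose $\pi:X\to Y$ is a realizable factor such that $x$ and $\pi x$ have the same stabilizer for almost every $x$. Then $X$ is realizable. In particular, this holds if the Kronecker factor of $X$ is essentially free.*

**Theorem C.**

1. *Every nonabelian countable free group has a non-realizable ergodic action that is a two-point extension of a free isometric action.*
2. *There is a finitely generated amenable group $\Gamma=N\rtimes\mathbb Z$, with $N$ infinite, that has a free ergodic distal action, although $N$ acts trivially on every distal $\Gamma$-flow. This action is not even a factor of a realizable system.*

Thus neither amenability nor the stabilizer condition can be dropped from Theorem B.

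**Theorem D.** *Let $\Gamma$ be a finitely generated virtually abelian-by-cyclic group, or the fundamental group of a closed 3-manifold. Then $\Gamma$ has the distal model property if and only if it is virtually nilpotent.*

I do not classify all groups with the property. The last theorem shows what a classification would involve, already for metabelian groups.

**Theorem E.** *Let $\mathbb Z^2$ act on $\mathbb Z[1/6]$, and on its dual $\Sigma$, by multiplication by $2$ and $3$. Then $\mathbb Z[1/6]\rtimes\mathbb Z^2$ has the distal model property if and only if every ergodic $\mathbb Z^2$-invariant probability measure $\nu$ with $(\Sigma,\nu)$ distal is finitely supported.*

Furstenberg's measure conjecture implies the latter condition, because Haar measure on $\Sigma$ is weakly mixing.

**Method.** We use the Mackey–Zimmer theorem and some terminology of Jamneshan and Tao [JT]. They describe an extension by a vertical coordinate satisfying a cocycle equation, with no assumption on the fibre measures. They make all this data continuous on the canonical model, and then straighten it by a change of gauge over the base.

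We also change gauge, but to push the data down to the *maximal distal factor* of the canonical model. For amenable groups, the only obstruction comes from the representations of the stabilizers (§3). For nilpotent groups, the cocycle cannot always be made continuous on a given model. We remove the obstruction by making sufficiently high derivatives continuous (§4). Sections 5–7 contain the counterexamples and Theorems D and E.

## 2. Vertical coordinates and distal functions

We use the following standard facts [Au, F1]. Subflows, products and factors of distal flows are distal. A distal flow is a union of minimal flows. A flow is distal if and only if it is distal for a finite-index subgroup.

**Furstenberg's structure theorem.** A metrizable minimal distal flow $W$ has a tower of factors $(W_\alpha)_{\alpha\le\eta}$, with $\eta$ countable, $W_0$ a point, $W_\eta=W$, and inverse limits at limit ordinals. Each extension $W_{\alpha+1}\to W_\alpha$ is *isometric*: the fibre product carries a continuous invariant function $\delta_\alpha$ that is a metric on each fibre.

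Let $\pi:X\to Y$ be an extension of ergodic systems. A *vertical coordinate* is a bounded measurable map $\theta:X\to\mathbb C^n$ such that
$$\theta(\gamma x)=\rho(\gamma,\pi x)\theta(x)$$
for a measurable cocycle $\rho:\Gamma\times Y\to U(n)$. Our convention is $\rho(\gamma\gamma',y)=\rho(\gamma,\gamma'y)\rho(\gamma',y)$.

The extension is compact, meaning a skew product $Y\rtimes K/L$, if and only if it is generated over $Y$ by countably many vertical coordinates. One direction is the Peter–Weyl theorem. For the other, each $|\theta|$ is constant, so the coordinates take values in a product of spheres, which is a homogeneous space of a compact group. The Mackey–Zimmer theorem [JT] says that such an ergodic homogeneous extension is a homogeneous skew product. We also use that factors of distal systems are distal [Zi].

For any system $X$, let $D(X)$ consist of the functions $F\circ\varphi$, where $\varphi$ is a measurable equivariant map from $X$ to a metrizable distal flow and $F$ is continuous. This is an invariant $*$-algebra. It is the algebra of the maximal distal factor of the canonical model $\operatorname{Spec}L^\infty(X)$; compare [EK]. Taking countable products of flows shows that $X$ is realizable exactly when $D(X)$ generates its $\sigma$-algebra.

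**Lemma 2.1.**

(a) *$D(X)$ is invariant under automorphisms of $X$. If $Y$ is a factor, then $D(Y)=D(X)\cap L^\infty(Y)$.*

(b) *Let $c:\Gamma\times X\to U(n)$ be a cocycle whose entries lie in $D(X)$. If $\theta$ is bounded and $\theta(\gamma x)=c(\gamma,x)\theta(x)$, then the entries of $\theta$ lie in $D(X)$. In particular, a circle-valued $f$ lies in $D(X)$ if every $(f\circ\gamma)\bar f$ does.*

(c) *Let $\Gamma_0\le\Gamma$ have finite index, and partition $X$ into finitely many $\Gamma_0$-invariant sets $X_i$ of positive measure. Then $f\in D_\Gamma(X)$ if and only if $f|_{X_i}\in D_{\Gamma_0}(X_i)$ for every $i$.*

*Proof.* (a) Only the inclusion $D(X)\cap L^\infty(Y)\subset D(Y)$ needs proof. Let $f=F\circ\varphi$, with $\varphi:X\to W$. The map $x\mapsto(f(\gamma x))_{\gamma\in\Gamma}$ takes values in a factor of $W$. It factors through $Y$ if $f$ does.

(b) A single map $\varphi:X\to W$ represents all entries of $c$ by continuous functions. Replace $W$ by the support of the image measure. Then $c$ is a continuous unitary cocycle on $W$. Its skew product with a closed ball in $\mathbb C^n$ is distal, and $(\varphi,\theta)$ maps $X$ equivariantly into it.

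(c) One direction follows by restriction. For the other, a disjoint union gives a $\Gamma_0$-equivariant map $\varphi:X\to W$ representing $f$. The map $x\mapsto(\gamma\mapsto\varphi(\gamma x))$ is $\Gamma$-equivariant into
$$\{w:\Gamma\to W:\ w(\gamma_0\gamma)=\gamma_0w(\gamma)\text{ for }\gamma_0\in\Gamma_0\},$$
where $\Gamma$ acts by right translation. The normal core of $\Gamma_0$ acts distally on each coordinate, so this flow is distal. ∎

A **step** consists of an extension $X\to Y$ of ergodic systems, with $Y$ realizable, and a vertical coordinate $\theta$ with cocycle $\rho$. The step is **good** if $\theta$ is measurable with respect to the $\sigma$-algebra generated by $D(X)$.

By transfinite induction along the distal tower, $\Gamma$ has the distal model property if all its steps are good. To prove that a step is good, we may make three reductions.

- **(R1)** Replace $\theta$ by $(\Phi\circ\pi)\theta$ and $\rho$ by $\Phi(\gamma y)\rho(\gamma,y)\Phi(y)^{-1}$, for any measurable $\Phi:Y\to U(n)$.
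- **(R2)** Pass to a finite-index subgroup and treat its finitely many ergodic components separately. This is justified by Lemma 2.1(c).
- **(R3)** Given a measurable $\rho$-invariant orthogonal decomposition $\mathbb C^n=\bigoplus_iE_i(y)$, treat the components of $\theta$ separately. In measurable orthonormal bases, they are vertical coordinates.

## 3. Amenable groups

The next result extends the unitary case of the cocycle theorem of [Li].

**Proposition 3.1.** *Let $\Gamma$ be amenable and let $Y$ be a metrizable flow with invariant probability measure $\mu$. Let $\rho:\Gamma\times Y\to U(n)$ be a measurable cocycle such that, almost everywhere, $\rho(\gamma,y)=1$ whenever $\gamma y=y$. Then $\rho$ is cohomologous to a continuous cocycle.*

*Proof.* By hypothesis, $\rho$ defines a cocycle $\rho(y',y)$ on the orbit relation. By Ornstein–Weiss [OW], this relation is, off a null set, an increasing union of Borel equivalence relations $\mathcal R_j$ with finite classes.

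Enumerate $\Gamma$. Choose finite sets $F_j$ with $|F_j\gamma\triangle F_j|\le2^{-j}|F_j|$ for the first $j$ elements $\gamma$. After passing to a subsequence of the relations, $F_jy$ lies in the $\mathcal R_j$-class of $y$ outside a set of measure $2^{-j}$.

Choose a measurable base point $s_j(y)$ in each $\mathcal R_j$-class, and set $b_j(y)=\rho(y,s_j(y))$. Then
$$v_j(y):=b_j(y)^{-1}b_{j+1}(y)=\rho(s_j(y),s_{j+1}(y))$$
is constant on $\mathcal R_j$-classes. Write $v_j=\exp(ih_j)$, where $h_j$ is measurable, Hermitian, constant on these classes, and of norm at most $\pi$.

Lusin's theorem gives a continuous Hermitian $h'_j$, of norm at most $\pi$, that equals $h_j$ outside a set of measure $2^{-j}/|F_j|$. Define the continuous function
$$u_j(y)=\exp\Big(\frac{i}{|F_j|}\sum_{g\in F_j}h'_j(gy)\Big).$$
Then $\mu(u_j\ne v_j)\le2^{1-j}$. For the first $j$ elements $\gamma$, we also have $\|u_j(\gamma y)-u_j(y)\|\le\pi2^{-j}$ for all $y$.

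Put $U_j=u_1\cdots u_j$ and $c_j(\gamma,y)=U_j(\gamma y)U_j(y)^{-1}$. Since
$$\|c_j(\gamma,y)-c_{j-1}(\gamma,y)\|=\|u_j(\gamma y)-u_j(y)\|,$$
the $c_j$ converge, uniformly in $y$, to a continuous cocycle $c$.

Finally, put $\Phi_j=U_jb_{j+1}^{-1}$. We have $\Phi_j=\Phi_{j-1}$ wherever $u_j=v_j$. By Borel–Cantelli, $\Phi_j(y)$ is eventually equal to some $\Phi(y)$, for almost every $y$. Whenever $(\gamma y,y)\in\mathcal R_{j+1}$,
$$\Phi_j(\gamma y)\rho(\gamma,y)\Phi_j(y)^{-1}=c_j(\gamma,y).$$
Let $j\to\infty$. ∎

**Corollary 3.2.** *A step for an amenable group is good if there is a circle-valued cocycle $\lambda$ on $Y$ such that every $\lambda(\gamma,\cdot)$ lies in $D(Y)$ and $\rho(h,y)=\lambda(h,y)I$ whenever $hy=y$.*

*Proof.* Apply Proposition 3.1 to $\lambda^{-1}\rho$ on a distal model of $Y$. After (R1), the entries of $\rho$ lie in $D(Y)$. Apply Lemma 2.1(b). ∎

**Proof of Theorem B.** Join the factors in a distal tower of $X$ with $Y$. This gives a tower from $Y$ to $X$ whose successive extensions are generated by vertical coordinates and preserve stabilizers.

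In such an extension, let $E(y)$ be the space of vectors fixed by $\rho(h,y)$ for all $h$ in the stabilizer $\Gamma_y$. This field of subspaces is $\rho$-invariant, and $\theta$ takes values in it. By (R3) and Corollary 3.2 with $\lambda=1$, each step is good. Transfinite induction finishes the proof. ∎

**Proof of Theorem A for virtually abelian groups.** Consider a step. By (R2), assume $\Gamma$ is abelian. Ergodicity makes $\Gamma_y$ almost surely equal to a fixed subgroup $H$.

The representations $\rho(\cdot,y)|_H$ and $\rho(\cdot,\gamma y)|_H$ are intertwined by $\rho(\gamma,y)$. Their finite set of characters is therefore almost surely constant. By (R3), assume $\rho(h,y)=\chi(h)I$ for one character $\chi$ of $H$. Extend $\chi$ to a character $\lambda$ of $\Gamma$ and apply Corollary 3.2. ∎

## 4. Nilpotent groups

Write $e(t)=e^{2\pi it}$ and $\partial_\gamma f(y)=f(\gamma y)-f(y)$.

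**Proposition 4.1.** *Let $\Gamma$ be finitely generated and nilpotent. Let $A\triangleleft\Gamma$ be free abelian, with $Q=\Gamma/A$ torsion-free. Let $Y$ be an ergodic realizable system whose stabilizers are almost surely $A$. Suppose that $y\mapsto\chi_y\in\operatorname{Hom}(A,\mathbb R/\mathbb Z)$ is measurable and satisfies*
$$\chi_{\gamma y}(\gamma h\gamma^{-1})=\chi_y(h).$$
*Then there is a cocycle $\lambda:\Gamma\times Y\to\mathbb R/\mathbb Z$ such that $\lambda(h,y)=\chi_y(h)$ for $h\in A$, and $e(\lambda(g,\cdot))\in D(Y)$ for all $g\in\Gamma$.*

One cannot require continuity on a prescribed model. Let the Heisenberg group act through a $\mathbb Z^2$-odometer, and prescribe an irrational value $\alpha$ on its central generator. Continuous circle-valued functions on a Cantor set lift to $\mathbb R$. For a continuous cocycle, the commutator relation would thus express $\alpha$ as a mean-zero function plus a continuous integer-valued function. The latter has rational integral, a contradiction.

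If $Q$ is trivial, then $Y$ is a point and the proposition is immediate. Assume otherwise. Identify $Y$ with a distal model on which $\mu$ has full support. It is then a $Q$-flow.

### 4.1 Polynomials

Choose a Mal'cev basis $g_1,\dots,g_m$ of $\Gamma$ such that $g_{l+1},\dots,g_m$ is a basis of $A$. To obtain it, refine the upper central series of $Q$ and the intersections of $A$ with the upper central series of $\Gamma$. We use the word lengths defined by these generators. Let $B(R)$ be the ball of radius $R$ in $Q$.

Each element is uniquely $g=g_1^{t_1(g)}\cdots g_m^{t_m(g)}$. By Hall's theorem [Ha],
$$t_i(gg')=t_i(g)+t_i(g')+p_i\big(t_{<i}(g),t_{<i}(g')\big)\tag{1}$$
for polynomials $p_i$. Give $t_i$ an integer weight $w_i$, where $1=w_1\le\dots\le w_m=:w$ are chosen so that $p_i$ has weighted degree less than $w_i$. Induction gives
$$|t_i(g)|\le C(1+|g|)^{w_i}.\tag{2}$$

Let $\mathcal P$ be the space of real polynomials in the $t_i$ of weighted degree at most $w$. By (1), it is invariant under left and right translations. A left difference lowers weighted degree, so any $d:=w+1$ left differences annihilate $\mathcal P$.

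Put $a(g)=g_{l+1}^{t_{l+1}(g)}\cdots g_m^{t_m(g)}\in A$. Then $a(gh)=a(g)h$ for $h\in A$.

### 4.2 Smoothing and partitions

**Lemma 4.2.** *For every integer $r\ge2$, there is an operator $S_rf(y)=\sum_qs_r(q)f(qy)$, with real coefficients supported in $B(Cr^w)$, having the following properties.*

1. *If $V:Q\to\mathbb R$ is annihilated by all $d$-fold left differences, then $\sum_qs_r(q)V(q)=V(1)$.*
2. *For every $j$ and all $q_1,\dots,q_j\in Q$,*
$$\|\partial_{q_1}\cdots\partial_{q_j}S_rf\|_\infty\le C_{q_1,\dots,q_j}\,r^{-j}\|f\|_\infty.$$

*Proof.* Use the rescaled coordinates $x_i=t_i/r^{w_i}$, $i\le l$, on $Q$. Fix a nonnegative $\phi\in C_c^\infty(\mathbb R^l)$ that is at least $1$ on $[-1,1]^l$. Let $m_r$ be the probability measure proportional to $\phi(x(q))$. Its normalizing denominator is at least $r^{w_1+\dots+w_l}$, and its support lies in a ball of radius $O(r^w)$.

On any $Q$-set, define $Tf(y)=\sum_qm_r(q)f(qy)$ and
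$$S_r=1-(1-T)^d=T\sum_{i<d}(1-T)^i.$$
Since $T-1$ is an average of left differences, the first assertion follows.

By (1), right multiplication by a fixed $q$ has the form $x\mapsto x+r^{-1}E_q(x,r^{-1})$, with $E_q$ polynomial. Its inverse has the same form. Consider functions supported in a fixed compact set. The corresponding difference operator maps them to functions supported in another fixed compact set, and has norm $O(r^{-1})$ from $C^{k+1}$ to $C^k$.

Consequently, a $j$-fold right difference of $\phi(x(\cdot))$ is $O(r^{-j})$ and is supported on $O(r^{w_1+\dots+w_l})$ elements. The same difference of $m_r$ therefore has $\ell^1$ norm $O(r^{-j})$.

The kernel of $\partial_qT$ is $p\mapsto m_r(pq^{-1})-m_r(p)$. Also, $\sum_{i<d}(1-T)^i$ has norm at most $2^d$. This proves the second assertion. ∎

**Lemma 4.3.** *For integers $L\ge R\ge1$, the orbits in $Y$ have a measurable partition into sets of diameter at most $4L$ such that*
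$$\mu\{y:B(R)y\text{ is not contained in the class of }y\}\le CR/L.$$

*Proof.* Almost every orbit is a copy of the Cayley graph of $Q$. Choose a maximal Borel set of *centres* at mutual distances greater than $L$; such sets exist in locally finite Borel graphs [KST]. Every point is within $L$ of a centre. By the Bass–Guivarc'h growth formula, $Q$ is doubling. Hence a bounded number of centres lie within $3L$ of any point.

For an integer $s\in[L,2L)$, declare two points equivalent if they have the same centres within distance $s$. The classes have diameter at most $4L$. If $B(R)y$ leaves the class of $y$, some centre $c$ satisfies $|\operatorname{dist}(y,c)-s|\le R$. For each $y$, this happens for only $O(R)$ values of $s$. Average over $s$. ∎

### 4.3 Proof of Proposition 4.1

Let $R_n=C2^{nw}$, with $C$ an integer large enough for Lemma 4.2, and put $L_n=2^nR_n$. Lemma 4.3 gives equivalence relations $\sim_n$. Let $\approx_n$ be the intersection of $\sim_n$ and $\sim_{n+1}$. Then
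$$\mu\{y:B(R_n)y\text{ leaves the }\approx_n\text{-class of }y\}=O(2^{-n}).\tag{3}$$
Choose measurable base points in the classes of all these relations.

**Local cocycles.** Lift $\chi_y$ to the homomorphism $\xi_y:A\to\mathbb R$ taking values in $[0,1)$ on the basis. Set $P_y=\xi_y\circ a\in\mathcal P$. Thus $P_y(gh)=P_y(g)+\xi_y(h)$ for $h\in A$.

If $y_0$ is the $\sim_n$-base point of $y$ and $y=\gamma y_0$, define
$$\kappa_n(g,y)=P_{y_0}(g\gamma)-P_{y_0}(\gamma).$$
This is independent of the choice of $\gamma$ in its coset $\gamma A$. Equivariance of $\chi$ gives
$$\kappa_n(h,y)\equiv\chi_y(h)\pmod1\qquad(h\in A).\tag{4}$$
If $g'y\sim_ny$, then
$$\kappa_n(g,g'y)=P_{y_0}(gg'\gamma)-P_{y_0}(g'\gamma).\tag{5}$$
So the cocycle identity holds at $(g,g',y)$. The right side of (5) belongs to $\mathcal P$ as a function of $g'$. Hence a difference of $\kappa_n(g,\cdot)$ of order at least $d$ vanishes at $y$, provided all the points involved are $\sim_n$-equivalent to $y$.

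**Comparing consecutive scales.** Consider an $\approx_n$-class with base point $z$. Let $y_0$ and $y_1$ be its base points for $\sim_n$ and $\sim_{n+1}$. Write $z=\gamma_0y_0=\gamma_1y_1$, choosing $\gamma_i$ measurably with $|\gamma_i|\le4L_{n+1}$. The homomorphism
$$\zeta(h)=\xi_{y_1}(\gamma_1^{-1}h\gamma_1)-\xi_{y_0}(\gamma_0^{-1}h\gamma_0)$$
is integer-valued, because both terms lift $\chi_z(h)$. Set
$$V(g)=P_{y_1}(g\gamma_1)-P_{y_0}(g\gamma_0)-\zeta(a(g)).$$
Then $V\in\mathcal P$, and $V(gh)=V(g)$ for $h\in A$. So $V$ descends to $Q$. Define $v_n(gz)=V(g)$ whenever $gz\approx_nz$.

This defines a measurable real function $v_n$ on $Y$ satisfying
$$\kappa_{n+1}(g,y)-\kappa_n(g,y)\equiv\partial_gv_n(y)\pmod1\qquad\text{if }gy\approx_ny.\tag{6}$$
By (2), the values of $\zeta$ on the basis of $A$ are $O(L_{n+1}^w)$. Using (2) again,
$$\|v_n\|_\infty\le CL_{n+1}^{2w}\le C'2^{bn},\qquad b:=2w(w+1)\ge d.$$
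By Lemma 4.2(1) and (3), $S_{2^n}v_n=v_n$ outside a set of measure $O(2^{-n})$.

Choose a continuous $v'_n$, with the same bound as $v_n$, that equals $v_n$ outside a set of measure $2^{-n}/|B(R_n)|$. Put $u_n=S_{2^n}v'_n$. Then $u_n$ is continuous and
$$\mu(u_n\ne v_n)=O(2^{-n}).\tag{7}$$
For fixed $q_1,\dots,q_{b+1}$, Lemma 4.2(2) gives
$$\|\partial_{q_1}\cdots\partial_{q_{b+1}}u_n\|_\infty=O(2^{-n}).\tag{8}$$

**Passing to the limit.** Define
$$\lambda_n(g,y)=\kappa_n(g,y)-\sum_{j<n}\partial_gu_j(y)\pmod1.$$
By (3), (6), (7) and Borel–Cantelli, this sequence is eventually constant for every $g$ and almost every $y$. Call its limit $\lambda(g,y)$. By (3) and (5), $\lambda$ is a cocycle. By (4), it restricts to $\chi$ on $A$.

Any fixed $b$-fold difference of $\kappa_n(g,\cdot)$ eventually vanishes at almost every point. Therefore, almost everywhere,
$$\partial_{q_1}\cdots\partial_{q_b}\lambda(g,\cdot)=-\sum_{j\ge1}\partial_{q_1}\cdots\partial_{q_b}\partial_gu_j\pmod1.$$
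By (8), the series converges uniformly to a continuous function on $Y$. Thus all $b$-fold multiplicative derivatives of $e(\lambda(g,\cdot))$ lie in $D(Y)$. Applying the last assertion of Lemma 2.1(b) a total of $b$ times gives $e(\lambda(g,\cdot))\in D(Y)$. ∎

### 4.4 Completion of Theorem A

Consider a step for a finitely generated virtually nilpotent group. We use (R2) repeatedly, first to make $\Gamma$ nilpotent.

There are only countably many subgroups of $\Gamma$. The distribution of $\Gamma_y$ is therefore carried by one finite conjugacy class. Passing to the intersection of the normalizers, we may assume that $\Gamma_y=H$ is a fixed normal subgroup. Put $\sigma_y=\rho(\cdot,y)|_H$.

By the Lie–Kolchin–Mal'cev theorem, every solvable subgroup of $U(n)$ has an abelian subgroup of index at most some $J(n)$. Let $H_0$ be the intersection of all subgroups of $H$ of index at most $J(n)$. It is characteristic and of finite index in $H$, and every $\sigma_y(H_0)$ is abelian.

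Finitely generated nilpotent groups are virtually torsion-free. Pass to the preimage of a torsion-free finite-index subgroup of $\Gamma/H_0$. The stabilizer becomes $H_0$. Then do the same for $\Gamma/B$, where $B=[H_0,H_0]$. After renaming, we have normal subgroups $B\le H$ such that:

- every $\sigma_y$ is trivial on $B$;
- $A=H/B$ is free abelian;
- $\Gamma/H$ is torsion-free.

The matrix $\rho(\gamma,y)$ maps the $\chi$-eigenspace of $\sigma_y$ onto the $\gamma\chi$-eigenspace of $\sigma_{\gamma y}$, where $(\gamma\chi)(h)=\chi(\gamma^{-1}h\gamma)$. So the number $k$ of distinct characters is almost surely constant.

Form $\widetilde Y$ and $\widetilde X$ by adjoining a uniformly random ordering of these $k$ characters. They have finitely many ergodic components. The extension $\widetilde Y\to Y$ is given by a permutation cocycle that is trivial on $H$. By Corollary 3.2, each ergodic component of $\widetilde Y$ is realizable.

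On each component of $\widetilde X$, the ordered eigenspaces give a decomposition as in (R3). On each summand, $H$ acts by scalars through an equivariant field of characters of $A$. Apply Proposition 4.1 to $\Gamma/B$, and then Corollary 3.2. This shows that the entries of $\theta$ are $L^2$ limits of elements of $D(\widetilde X)$.

Average these elements over the symmetric group permuting the orderings. By Lemma 2.1(a), the averages lie in $D(X)$. They still converge to the entries of $\theta$, so the step is good. ∎

## 5. Free groups

Non-free actions can fail to have any minimal model, for a simple reason involving fixed points. The next proposition transfers this failure to free actions. It is related in spirit to the rigidity of strongly ergodic distal actions in [IT].

Recall that $M$ acts on $Z$ with *spectral gap* if there are a finite $F\subset M$ and a constant $C$ such that
$$\Big\|f-\int f\Big\|_2\le C\max_{\gamma\in F}\|f\circ\gamma-f\|_2\qquad(f\in L^2(Z)).$$

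**Proposition 5.1.** *Let $Z$ and $X_0$ be ergodic $\Gamma$-systems. Suppose $M\triangleleft\Gamma$ acts on $Z$ with spectral gap and acts trivially on $X_0$. If $Z\times X_0$ is realizable, then so is $X_0$.*

*Proof.* The product is ergodic. Let $\Psi:Z\times X_0\to W$ be an isomorphism onto a minimal distal model, with Furstenberg tower $(W_\alpha)_{\alpha\le\eta}$.

Let $E_\alpha$ be the space of $M$-equivariant measurable maps $Z\to W_\alpha$, with the complete metric of convergence in measure. Since $M$ is normal, $\Gamma$ acts on it by the homeomorphisms
$$(\gamma\varphi)(z)=\gamma\varphi(\gamma^{-1}z).$$

*Each $E_\alpha$ is compact.* We use induction. Limit stages follow by a diagonal argument. At a successor stage, take a sequence $\varphi_i\in E_{\alpha+1}$. We may assume that its projections converge in $E_\alpha$. Extend $\delta_\alpha$ to a continuous nonnegative function $\delta$ on $W_{\alpha+1}^2$. Set
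$$f_{ij}(z)=\delta(\varphi_i(z),\varphi_j(z)),\qquad a_{ij}=\int f_{ij}.$$

For fixed $\gamma$, the continuous function $\delta(\gamma w,\gamma w')-\delta(w,w')$ vanishes on the fibre product. It is therefore uniformly small when the projections of $w,w'$ are close. Thus $\|f_{ij}\circ\gamma-f_{ij}\|_2\to0$ for $\gamma\in M$, as $i,j\to\infty$. Spectral gap gives
$$\|f_{ij}-a_{ij}\|_2\to0.\tag{9}$$

Fix $\varepsilon>0$. Since $\delta$ vanishes on the diagonal, there is $J$ such that any $J$ points of $W_{\alpha+1}$ include a pair with $\delta<\varepsilon$ in both orders. Given $J$ sufficiently large indices, (9) provides a point $z$ with $|f_{ij}(z)-a_{ij}|<\varepsilon$ for all their pairs. Hence some pair $i<j$ among them has $a_{ij}<2\varepsilon$.

By Ramsey's theorem, an infinite subsequence has $a_{ij}<2\varepsilon$ for all $i<j$. Diagonalizing, we obtain a subsequence along which $a_{ij}\to0$. By compactness of $W_{\alpha+1}$, two points are close if their projections are close and their $\delta$-value is small. So this subsequence is Cauchy in measure.

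*The flow $E_\eta$ is distal.* Given $\varphi\ne\varphi'$, the first level at which their projections differ is a successor $\alpha+1$. Let $c>0$ be the integral of their $\delta_\alpha$-distance at that level. Consider all pairs that agree at level $\alpha$ and for which this integral equals $c$. They form a closed $\Gamma$-invariant set that contains $(\varphi,\varphi')$ and misses the diagonal.

Finally, $x\mapsto\Psi(\cdot,x)$ is a measurable $\Gamma$-equivariant map $X_0\to E_\eta$. By Fubini's theorem, it is injective on a conull set. It therefore gives a distal model of $X_0$. ∎

**Proof of Theorem C(1).** Let $a,b$ be two members of a free basis of $\Gamma$. Choose an irrational $\alpha$ and a closed nowhere dense set $C\subset\mathbb R/\mathbb Z$ of positive measure. On $X_0=\mathbb R/\mathbb Z\times\mathbb Z/2$, set
$$a(y,s)=(y+\alpha,s),\qquad b(y,s)=(y,s+1_C(y)).$$
Let the other generators act trivially. An $a$-invariant function depends only on $s$, and $b$-invariance then makes it constant. So $X_0$ is ergodic.

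Suppose $X_0$ had a minimal model $W$. Its measure has full support, so the kernel $M$ of the action on $X_0$ acts trivially on $W$. Finitely many translates of $C$ leave an open set uncovered. Thus any finitely many of the elements $a^{-j}ba^j$ have a common fixed set of positive measure.

By compactness, all these elements have a common fixed point in $W$. Their common fixed set is closed and $\Gamma$-invariant, so it equals $W$. This contradicts the nontrivial action of $b$. Hence $X_0$ is not realizable.

Embed $\Gamma$ in $SU(2)$ by matrices with algebraic entries, and let it act on $Z=SU(2)$ by translation. The group $M$ contains the rank-two free group generated by $b^2$ and $ab^2a^{-1}$. By Bourgain–Gamburd [BG], a nonabelian free subgroup generated by finitely many matrices with algebraic entries has spectral gap on $SU(2)$.

Proposition 5.1 shows that the ergodic system $Z\times X_0$ is not realizable. It is a two-point extension of the free isometric action on $SU(2)\times\mathbb R/\mathbb Z$. ∎

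## 6. Obstructions from normal subgroups

The use of finite-dimensional representations of normal subgroups to obstruct distal actions goes back to Abels [Ab]. We need the following setup.

Suppose $N\triangleleft\Gamma$ acts nontrivially on a metrizable minimal distal flow $W$. The first level of the Furstenberg tower on which $N$ acts nontrivially is a successor $W_{\alpha+1}$.

By Ellis's description of minimal isometric extensions [Au, Chapter 14], there is a minimal flow $U$ with a commuting free right action of a compact group $K$, and a closed subgroup $L\le K$, such that
$$U/K=W_\alpha,\qquad U/L=W_{\alpha+1}.$$
The flow $U$ is distal. Since $N$ acts trivially on $U/K$, we can write $nu=u\sigma_u(n)$. Each $\sigma_u:N\to K$ is a homomorphism, each map $u\mapsto\sigma_u(n)$ is continuous, and
$$\sigma_{\gamma u}(\gamma n\gamma^{-1})=\sigma_u(n).\tag{10}$$

**Lemma 6.1.** *Let $u\mapsto F_u$ be a Hausdorff-continuous equivariant map from a minimal flow to nonempty finite subsets, of bounded size, of a metrizable flow. Then the distances between distinct points of $F_u$ have a positive lower bound independent of $u$.*

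*Proof.* The set where $|F_u|$ is maximal is open and invariant, so the cardinality is constant. If it is at least two, the smallest distance is a positive continuous function of $u$. ∎

**Proof of Theorem C(2).** Let $(\Omega,S)$ be the Sturmian subshift coding an irrational rotation by $\alpha$. It is minimal and aperiodic. It has an asymptotic pair of distinct points, so it is not distal. There is a Borel coding map $\omega:\mathbb R/\mathbb Z\to\Omega$ with $\omega(y+\alpha)=S\omega(y)$.

Let $N=C(\Omega,A_5)$ and $\Gamma=N\rtimes\langle t\rangle$, where $tft^{-1}=f\circ S^{-1}$. Since $N$ is locally finite, $\Gamma$ is amenable.

For a clopen set $B$, let $N_B$ consist of the functions that are constant on $B$ and equal to $1$ elsewhere. Since $A_5$ is perfect,
$$[N_B,N_{B'}]=N_{B\cap B'}.\tag{11}$$
It follows that $\Gamma$ is generated by $t$ and the two finite groups associated with the one-letter cylinders at the origin.

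On $\mathbb R/\mathbb Z\times A_5^{\mathbb Z}$, with Haar measure, define
$$t(y,k)=(y+\alpha,k),\qquad f(y,k)=\big(y,(f(S^j\omega(y))k_j)_{j\in\mathbb Z}\big).$$
The points $S^j\omega(y)$ are distinct and dense. Hence $N$ acts on each fibre through an injective homomorphism with dense image in $A_5^{\mathbb Z}$. The action is therefore free and ergodic. It is a compact extension of a rotation, so it is distal.

Suppose $N$ acts nontrivially on some distal flow. Passing to a minimal subflow and a metrizable factor, we obtain the setup above. Choose a representation $\tau:K\to U(m)$ such that some $\tau\sigma_u$ is nontrivial.

By (11) and normality of the kernel, the clopen sets $B$ with $N_B\subset\ker\tau\sigma_u$ form an ideal. So there is a closed set $F_u\subset\Omega$ such that
$$F_u\cap B=\varnothing\iff N_B\subset\ker\tau\sigma_u.\tag{12}$$

If $F_u$ meets $j$ disjoint clopen sets, then $\tau\sigma_u$ embeds $A_5^j$ in $U(m)$. Indeed, every normal subgroup of $A_5^j$ is a product of factors. Diagonalizing a subgroup $(\mathbb Z/2)^j$ gives $j\le m$. Thus $|F_u|\le m$.

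The projection obtained by averaging $\tau\sigma_u$ over the finite group $N_B$ has locally constant rank. So (12) is a clopen condition on $u$. It follows that $u\mapsto F_u$ is continuous. By (10), it is equivariant when $\Gamma$ acts on $\Omega$ through $t\mapsto S$. By minimality, no $F_u$ is empty.

By Lemma 6.1 and distality of $U$, the flow $\{(u,\omega):\omega\in F_u\}$ is distal. It factors onto $\Omega$, a contradiction. ∎

**Proposition 6.2.** *Let $\Gamma=N\rtimes Q$, with $N$ abelian. Suppose $\widehat N$ carries an ergodic $Q$-invariant probability measure $\nu$ such that $(\widehat N,\nu)$ is distal. Suppose also that its support contains the trivial character $1$ and is not $\{1\}$. Then $\Gamma$ does not have the distal model property.*

*Proof.* Let $\Gamma$ act on $X=\widehat N\times S^1$ by
$$q(\chi,z)=(q\chi,z),\qquad n(\chi,z)=(\chi,\chi(n)z).$$
Choose an ergodic invariant measure projecting to $\nu$. Since $z$ is a vertical coordinate, $X$ is distal. The group $N$ acts nontrivially on it.

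Let $\nu_k$ be the image of $\nu$ under $\chi\mapsto\chi^k$. It is ergodic, and its support contains $1$. So it gives measure zero to every closed invariant set avoiding $1$. The functions $F(\chi)z^k$ span a dense subspace of $L^2(X)$, and their spectral measures for $N$ are absolutely continuous with respect to $\nu_k$. Consequently:

$(*)$ Every $N$-spectral measure of $L^2(X)$ vanishes on every closed invariant subset of $\widehat N$ avoiding $1$.

Suppose $X$ has a minimal distal model $W$, and use the setup above. The $K$-isotypic projections on $C(U)$ preserve $C(U/L)$. By Peter–Weyl, some isotypic $f\in C(U/L)$ is not $N$-invariant. Thus, for a fixed finite-dimensional representation $\tau$, each function $k\mapsto f(uk)$ is a linear combination of matrix coefficients of $\tau$.

Let $F_u$ consist of $1$ and the characters occurring in $\tau\sigma_u$. The counting measure of the latter characters, with multiplicities, has Fourier coefficients $\operatorname{tr}\tau\sigma_u(n)$. It therefore varies continuously with $u$. Since its weights are positive integers, $F_u$ also varies continuously.

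By (10) and Lemma 6.1, $E=\bigcup_uF_u$ is a closed invariant set in which $1$ is isolated. For each $u$, the function $n\mapsto f(nu)$ is a linear combination of characters in $E$. Hence $\sum_np(n)\,f\circ n=0$ whenever $p\in\ell^1(N)$ and $\sum_np(n)\chi(n)=0$ for all $\chi\in E$.

It follows that the spectral measure of $f$ is supported on $E$. By $(*)$, it is supported on $\{1\}$. So $f$ is $N$-invariant almost everywhere. It is continuous and the measure on $W$ has full support, so it is $N$-invariant everywhere. This is a contradiction. ∎

## 7. Proofs of Theorems D and E

**Lemma 7.1.** *The distal model property passes to quotients and finite-index subgroups.*

*Proof.* A normal subgroup acting trivially on a system acts trivially on any fully supported model. This proves the claim for quotients.

Let $X$ be an ergodic distal system of a finite-index subgroup $\Gamma_0$. The induced $\Gamma$-system on $\Gamma/\Gamma_0\times X$ is ergodic. It is distal: begin with the finite factor $\Gamma/\Gamma_0$ and induce the vertical coordinates in a tower for $X$. If the induced system is realizable, so is $X$, by Lemma 2.1(c). ∎

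**Proof of Theorem D.** Theorem A gives one direction.

For virtually abelian-by-cyclic groups, Lemma 7.1 reduces the other direction to $\Gamma=N\rtimes\langle t\rangle$, where $N$ is a finitely generated $\mathbb Z[t^{\pm1}]$-module. Put
$$N_0=\{n:(t^k-1)^jn=0\text{ for some }j,k\ge1\}.$$
If $N_0=N$, one pair $j,k$ works for all of $N$, and $\Gamma$ is virtually nilpotent.

Otherwise, $N'=N/N_0$ is nonzero and has no nonzero $t$-periodic element. So $t$ is an ergodic automorphism of the nontrivial compact group $\widehat{N'}$. We use two published results.

- Ergodic automorphisms of compact metrizable abelian groups have almost weak specification [Da]. On a nontrivial space, this implies positive topological entropy.
- A homeomorphism with this property realizes every aperiodic ergodic transformation of smaller entropy by a fully supported invariant measure ([Bu]; see also [CM, Theorem 1.5]).

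Thus $\widehat{N'}$ carries a fully supported invariant measure isomorphic to an irrational rotation. By Proposition 6.2, the quotient $N'\rtimes\mathbb Z$ fails the distal model property. Hence so does $\Gamma$.

By geometrization and the work of Agol and Wise, the fundamental group of a closed 3-manifold is virtually nilpotent, virtually $\mathbb Z^2\rtimes\mathbb Z$, or has a finite-index subgroup mapping onto a nonabelian free group; see [AFW]. The first two cases have been treated. The third follows from Theorem C(1) and Lemma 7.1. ∎

**Proof of Theorem E.** Put $N=\mathbb Z[1/6]$ and $\Gamma=N\rtimes\mathbb Z^2$.

*Necessity.* Suppose $\nu$ is an ergodic distal measure on $\Sigma$ with infinite support. Restricting characters to $\mathbb Z$ maps this support onto a closed subset of the circle invariant under multiplication by $2$ and $3$. The support is the inverse limit of this subset under multiplication by $6$, so the subset is infinite.

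By Furstenberg's theorem [F2], it is the whole circle. Some $\chi\in\operatorname{supp}\nu$ is therefore trivial on $\mathbb Z$. The characters $\chi(6^j\,\cdot)$ converge to $1$, so $1\in\operatorname{supp}\nu$. By Proposition 6.2, $\Gamma$ fails the distal model property.

*Sufficiency.* Assume that all ergodic distal measures on $\Sigma$ are finitely supported, and consider a step. Every finite-index subgroup of $\Gamma$ contains one of the form $N_0\rtimes Q_0$, with $N_0=mN$ and $Q_0=k\mathbb Z^2$. We apply (R2) with subgroups of this form.

The group $N$ has countably many subgroups. Every subgroup of $\Gamma$ is generated by its intersection with $N$ and at most two further elements. So $\Gamma$ has countably many subgroups. As in §4.4, we may assume that the stabilizer in $Y$ is a fixed normal subgroup $H$ of $N_0\rtimes Q_0$.

If $H$ is trivial, Corollary 3.2 applies. Otherwise $H\cap N_0\ne0$, since an element outside $N_0$ has a nontrivial commutator with $N_0$. This intersection is invariant under multiplication by $6^{\pm k}$. It is therefore a nonzero ideal of $\mathbb Z[1/6]$, and has finite index. By (R2), we may assume that $N_0$ acts trivially on $Y$.

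Consider the finite extension
$$\{(y,\chi):\chi\text{ occurs in }\rho(\cdot,y)|_{N_0}\},$$
with uniform measure on the fibres. It has finitely many ergodic components, all distal. Each projects to an ergodic distal $Q_0$-invariant measure on $\widehat{N_0}\cong\Sigma$.

The average of such a measure over $\mathbb Z^2/Q_0$ is a factor of the induced system. It is therefore ergodic and distal, and hence finitely supported. So almost all the characters that occur belong to one finite $\mathbb Z^2$-invariant set.

These characters are fixed by multiplication by $6^j$ for some $j\ge1$. They are thus trivial on $(6^j-1)N_0$. Using (R2), replace $N_0$ by this subgroup. Now $\rho(n,y)=1$ for $n\in N_0$, and the factor generated by $Y$ and $\theta$ is a step for the abelian group $Q_0$. That step is good by §3, so the original step is good by Lemma 2.1(a). ∎
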